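\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\CH}{{\mathcal H}}
\def\qe{$\diamond$}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Cyclic sieving for staircases and multitriangulations]{Cyclic sieving theorems for staircase plane partitions and multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowmotion of plane partitions in a square is time translation in the tropical bounded octahedron recurrence. Using the periodicity of this recurrence, we prove Hopkins' cyclic sieving conjectures for plane partitions of staircase and shifted staircase shape, of arbitrary height. We then use a similar trace computation to prove the cyclic sieving conjecture for rotation of the $k$-triangulations of a polygon.
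\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the orbit structure of rowmotion on plane partitions of triangular shape. Given a finite poset $P$, let $\PP^m(P)$ be the set of order preserving maps $\pi:P\to\{0,\dots,m\}$. The {\em toggle} at $v\in P$ replaces $\pi(v)$ by
\[
\max_{u\lessdot v}\pi(u)+\min_{w\gtrdot v}\pi(w)-\pi(v),
\]
where $\max\emptyset=0$ and $\min\emptyset=m$. Toggling every element once, from top to bottom, gives a permutation $\Row$ of $\PP^m(P)$, called (piecewise-linear) {\em rowmotion} \cite{EP}. Our posets are the square $Q_n=\{1,\dots,n\}^2$ and its two halves
\[
U_n=\{(i,j)\in Q_n\,|\,i+j\le n\},\qquad V_n=\{(i,j)\in Q_n\,|\,i\le j\},
\]
the {\em staircase} and the {\em shifted staircase}. The sets $\PP^m(U_n)$ and $\PP^m(V_n)$ are counted by the values at $q=1$ of the integer polynomials
\[
C_{n,m}(q)=\prod_{1\le i\le j\le n-1}\frac{1-q^{2m+i+j}}{1-q^{i+j}},\qquad
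B_{n,m}(q)=\prod_{1\le i\le j\le n}\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}.
\]

One speaks of {\em cyclic sieving} \cite{RSW} when the values of a polynomial at roots of unity count the fixed points of a cyclic action. Rhoades \cite{Rh} proved a theorem of this kind for rectangles. Hopkins \cite{H1,H2} conjectured that it extends to all minuscule posets, and to the root posets of types $A$, $B$, $H_3$ and $I_2$. The poset $V_n$ is minuscule. The poset $U_n$ is opposite to the root poset of type $A_{n-1}$, and passing to the opposite poset merely inverts rowmotion.

The case $m=1$ is due to Rush and Shi \cite{RSh} and to Armstrong, Stump and Thomas \cite{AST}. Type $B$ follows from Rhoades' theorem and a bijection of Johnson and Liu \cite{JL2}. For the staircase, Pappe, Pfannerer, Schilling and Simone \cite{PPSS} obtained cyclic sieving with another polynomial, defined by an energy statistic, and left the product formula as a conjecture. Hopkins, Kim and Pfannerer \cite{HKP} proved it for $m=2$. To our knowledge, both triangles were open for general $m$.

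\begin{Theorem}\label{main}
Let $n,m\ge1$, $j\in\Z$, and $\omega=e^{\pi i/n}$. Then $\Row^j$ has exactly $C_{n,m}(\omega^j)$ fixed points on $\PP^m(U_n)$, and exactly $B_{n,m}(\omega^j)$ fixed points on $\PP^m(V_n)$.
\end{Theorem}

Following Henriques \cite{He}, we regard a plane partition as a slice through a solution of a recurrence in a bounded space-time. One slice displays rowmotion, and another displays the rotation of invariant tensors. Henriques' periodicity theorem says that half a period of time acts by a reflection of space. This reduces both triangles to a single fixed point problem on the square, which we solve by computing traces.

As an application of the method, we settle an older conjecture about the same polynomial. A {\em $k$-triangulation} of a regular $N$-gon is a maximal set of edges (sides and diagonals) no $k+1$ of which cross pairwise.

\begin{Theorem}\label{tri}
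Let $k\ge1$ and $N\ge 2k+1$. Let $d$ divide $N$, and let $\zeta$ be a primitive $d$-th root of unity. Then exactly $C_{N-2k,k}(\zeta)$ of the $k$-triangulations of the $N$-gon are invariant under rotation by $2\pi/d$.
\end{Theorem}

This conjecture appears in the work of Serrano and Stump \cite{SS}. It was known for $k=1$ \cite{RSW}. The invariant $k$-triangulations had been counted for $d=1$ by Jonsson \cite{Jo}, and for $d=2$ by Rubey and Stump \cite{RSt}, confirming a conjecture of Soll and Welker \cite{SW}. We end with the three sporadic posets for which Hopkins' general conjecture is not proved here.

\subsection{Acknowledgements}
Several ideas below are borrowed. The antipodal symmetry of rowmotion on a rectangle, and the folding of the square to obtain triangles, are due to Grinberg and Roby \cite{GR}; see \cite{JL1} for the link with the octahedron recurrence. The passage from rowmotion to promotion goes back to \cite{StW}. The spin representation is used for staircases in \cite{PPSS,HKP}. Fixed points of a single symmetry of the square were studied by Hopkins \cite{H1}, and our Third Step is in substance his. The block decomposition in Section \ref{s:tri} is a form of Rains' theorem on powers of random matrices \cite{Ra}.

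\section{Rowmotion and the Bounded Octahedron Recurrence}\label{s:rec}

Let $P$ be one of $Q_n$, $U_n$, $V_n$. {\em Space-time} is the set of $(i,j,t)\in P\times\Z$ with $i+j+t$ even. On it, we consider the recurrence
\begin{equation}\label{rec}
F(v,t+1)+F(v,t-1)=\max_{u\lessdot v}F(u,t)+\min_{w\gtrdot v}F(w,t),
\end{equation}
again with $\max\emptyset=0$ and $\min\emptyset=m$. A {\em section} is the graph of a function $h:P\to\Z$ with $h(i,j)\equiv i+j \pmod 2$ and $|h(u)-h(v)|=1$ whenever $u\lessdot v$. By induction on $t$ in both directions, arbitrary values on a section extend uniquely to a solution of (\ref{rec}).

Any two sections are related by moves that raise a local minimum of $h$ by 2, and their inverses. Such a move changes the restriction of $F$ by one toggle. So if one restriction lies in $\PP^m(P)$, they all do. We then call $F$ a {\em history}, and write $\CH^m(P)$ for the set of histories. Each section identifies $\CH^m(P)$ with $\PP^m(P)$.

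Let $(RF)(v,t)=F(v,t+2)$. The section $h=-i-j$ can be raised to $h+2$ by moving the elements of $P$ from top to bottom. On that section, $R$ is therefore rowmotion. The set $\CH^m(Q_n)$ also carries the involutions
\[
(TF)(i,j,t)=F(j,i,t),\qquad (KF)(i,j,t)=m-F(n+1-j,n+1-i,t),
\]
which commute with each other and with $R$. Restriction identifies the $T$-invariant histories with $\CH^m(V_n)$.

We now recall the bounded octahedron recurrence, over the semifield $(\Q,\min,+)$. It concerns functions $f(x,y,t)$ on the integer points with $0\le x,y\le n$ and $x+y+t$ even. It requires $f(x,y,t+1)+f(x,y,t-1)$ to equal
\[
\min\big(f(x+1,y,t)+f(x-1,y,t),\ f(x,y+1,t)+f(x,y-1,t)\big)
\]
if $(x,y)$ is in the interior of the square. If $(x,y)$ is on the boundary, this expression is replaced by the sum of the values at time $t$ at the two neighbors of $(x,y)$ along the boundary.

\begin{Theorem}[Henriques {\cite[Theorem 1]{He}}]\label{per}
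For every such $f$, the difference $f(x,y,t+2n)-f(n-x,n-y,t)$ is independent of $(x,y,t)$.
\end{Theorem}

\begin{Corollary}\label{half}
On $\CH^m(Q_n)$ we have $T=KR^n$. In particular $R^{2n}=1$.
\end{Corollary}

\begin{proof}
Given $f$ as above, put $G(i,j,t)=f(i,j,t)-f(i-1,j-1,t)$. Fix $v=(i,j)$, and let $\sigma=f(i-1,j,t)+f(i,j-1,t)$. The right hand sides of the octahedron recurrence at $(i,j)$ and at $(i-1,j-1)$ are respectively
\[
\sigma+\min_{w\gtrdot v}G(w,t)\qquad\text{and}\qquad \sigma-\max_{u\lessdot v}G(u,t).
\]
This includes the walls and corners, provided an empty minimum or maximum is read as $0$. Subtracting, we find that $G$ satisfies (\ref{rec}) with $m=0$. Hence
\begin{equation}\label{lift}
F(i,j,t)=f(i,j,t)-f(i-1,j-1,t)+\frac{m(i+j-1)}{2n}
\end{equation}
satisfies (\ref{rec}). Every history has this form: solve (\ref{lift}) for $f$ along each diagonal at the times $t=0,1$, and extend $f$ by the octahedron recurrence. Theorem \ref{per} now gives $F(i,j,t+2n)=m-F(n+1-i,n+1-j,t)$, that is, $R^n=TK$.
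\end{proof}

Next we look at histories on the section $h=j-i$, which is preserved by $K$. An {\em $A$-path} in $\Z^m$ is a sequence $0=\gamma_0,\gamma_1,\dots,\gamma_{2n}=0$ of weakly decreasing vectors, with steps in $\{\pm1\}^m$. It is a {\em $B$-path} if all coordinates are nonnegative. The {\em promotion} $\gamma'$ of a path is defined by
\begin{equation}\label{prom}
\gamma'_c=\dom(\gamma'_{c-1}+\gamma_{c+1}-\gamma_c),\qquad c=1,\dots,2n-1.
\end{equation}
For $A$-paths, $\dom$ sorts the coordinates. For $B$-paths, it sorts their absolute values.

\begin{Lemma}\label{paths}
There are bijections from $\CH^m(Q_n)$ to the $A$-paths in $\Z^m$, and from $\CH^m(U_n)$ to the $B$-paths in $\Z^m$, which take $R$ to promotion. Under the first one, $K$ negates and reverses the coordinates of each $\gamma_c$.

The $K$-invariant part of $\CH^m(Q_n)$ is empty if $m$ is odd. If $m=2k$, it is in $R$-equivariant bijection with $\CH^k(U_n)$.
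\end{Lemma}

\begin{proof}
Draw $(i,j)\in Q_n$ as a diamond with center $(n+j-i,\,n+1-i-j)$ and corners at distance 1 from the center. Let $\pi$ be the restriction of a history to the section $h=j-i$. For $1\le \ell\le m$, the diamonds with $\pi<\ell$ are separated from those with $\pi\ge\ell$ by a broken line from $(0,0)$ to $(2n,0)$. Let $\gamma_c$ list the heights of these $m$ lines at abscissa $c$. This gives a bijection with $A$-paths, and $K$ acts as stated.

On this section, $R$ toggles the columns $c=1,\dots,2n-1$ in turn. Consider a diamond in column $c$ with value $x$. Let $a$ be the maximum over the elements it covers, and $b$ the minimum over those that cover it. The lines through both its left and its right corner are those with $a<\ell\le b$. Of these, $x-a$ pass over the diamond and $b-x$ pass under it. The toggle exchanges these two numbers. The lines that do not turn at $c$ are unaffected. This is the rule (\ref{prom}).

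An element of $\PP^m(U_n)$ extends to $Q_n$ by the value $m$, and the resulting paths are exactly the $B$-paths. The toggles at elements of $U_n$ are as before. The only other diamonds around which a line can turn have their center at height 0, and they are not toggled. Such a line has consecutive heights $0,1,0$, and $|0+0-1|=1$. So we again get (\ref{prom}).

Finally, let $\gamma$ be $K$-invariant. If $m$ were odd, its middle coordinate would vanish identically, which is impossible. If $m=2k$, then $\gamma$ is determined by its first $k$ coordinates, and these form an arbitrary $B$-path. Sorting $(x_1,\dots,x_k,-x_k,\dots,-x_1)$ amounts to sorting the $|x_i|$, so the two promotions agree.
\end{proof}

\section{Fixed point formulas}

\subsection{Two canonical bases}
We recall the two results that turn fixed points into traces.

An $A$-path is the same thing as a semistandard tableau with $n$ rows, $m$ columns and entries at most $2n$: the $\ell$-th column lists the up steps of the $\ell$-th coordinate. Then (\ref{prom}) is the usual promotion, written as a product of Bender--Knuth involutions. The map $K$ complements the columns and reverses their order.

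Let $A=\bigoplus A_m$ be the homogeneous coordinate ring of the Grassmannian of $n$-planes in $\C^{2n}$, with Pl\"ucker coordinates $\Delta_I$. It has automorphisms $\rho:\Delta_I\mapsto\Delta_{I-1}$, with indices taken modulo $2n$, and $\kappa:\Delta_I\mapsto\Delta_{I^c}$.

\begin{Theorem}[\cite{Rh,La,BZ,St}, see \cite{H1}]\label{basisA}
The dual canonical basis of $A_m$ is indexed by the above tableaux. It is permuted by $\rho$ according to promotion, and by $\kappa$ according to $K$.
\end{Theorem}

\noindent Here $\kappa$ is the product of the diagram automorphism and of the involution that acts on tableaux by evacuation.

\begin{Theorem}[Westbury \cite{We}, Fontaine--Kamnitzer \cite{FK}]\label{basisB}
Let $S$ be the spin representation of $\mathrm{Spin}(2k+1)$. The space of invariants in $S^{\otimes 2n}$ has a basis indexed by the $B$-paths in $\Z^k$. Up to a global sign, the cyclic rotation of the tensor factors permutes this basis according to promotion.
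\end{Theorem}

\noindent The vectors $\gamma_c/2$ are dominant weights, and their differences are weights of the minuscule representation $S$. For the description of promotion by the local rule (\ref{prom}), see \cite{PRW,PPSS}.

\subsection{Symmetric histories}
Both halves of Theorem \ref{main} come from the following statement about the square.

\begin{Theorem}\label{fix}
Let $d$ divide $2n$, and let $\zeta$ be a primitive $d$-th root of unity.
\begin{enumerate}
\item[(a)] Exactly $C_{n,k}(\zeta)$ elements of $\CH^{2k}(Q_n)$ are fixed by both $K$ and $R^{2n/d}$.
\item[(b)] If $d$ is odd, exactly $B_{n,m}(\zeta)$ elements of $\CH^m(Q_n)$ are fixed by $KR^{n/d}$.
\end{enumerate}
\end{Theorem}

We also need some elementary facts, which are checked in Section \ref{s:val}.

\begin{Lemma}\label{val}
With $d$ and $\zeta$ as above, $B_{n,m}(\zeta)$ and $C_{n,k}(\zeta)$ are nonnegative real numbers. If $d$ is even, then $B_{n,2k}(\zeta)=C_{n,k}(\zeta)$, and $B_{n,m}(\zeta)=0$ whenever $m$ is odd or $d$ divides neither $n$ nor $m$.
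\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the order of $\zeta=\omega^j$. Since $R^{2n}=1$, the maps $R^j$ and $R^{2n/d}$ have the same fixed points. The claim for $U_n$ follows from Lemma \ref{paths} and Theorem \ref{fix}(a).

For $V_n$, we must count the elements of $\CH^m(Q_n)$ fixed by the group $\Gamma=\langle T,R^{2n/d}\rangle$. By Corollary \ref{half}, we have $T=KR^n$. If $d$ is odd, then $\Gamma$ is generated by $KR^{n/d}$, and Theorem \ref{fix}(b) applies. If $d$ is even, then $R^n\in\Gamma$, so $\Gamma=\langle K,R^{2n/d}\rangle$. The number of fixed points is then $0$ for odd $m$, and $C_{n,m/2}(\zeta)$ for even $m$. By Lemma \ref{val}, it equals $B_{n,m}(\zeta)$ in both cases.
\end{proof}

\subsection{The values at roots of unity}\label{s:val}
Consider a product $\prod_{s\in\Sigma}(1-q^{m+s})/(1-q^s)$ over a multiset $\Sigma$ of positive integers. It vanishes at a primitive $d$-th root of unity if $d$ divides more of the numbers $m+s$ than of the numbers $s$. We call it {\em balanced} if $\Sigma$ and $m+\Sigma$ agree as multisets modulo $d$. In that case the nonvanishing factors cancel, and its value is the positive number
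\begin{equation}\label{bal}
\prod_{s\in\Sigma,\ d\mid m+s}(m+s)\Big/\prod_{s\in\Sigma,\ d\mid s}s.
\end{equation}

Let $E_r(c)$ be the number of pairs $1\le i\le j\le r$ with $i+j\equiv c\pmod d$, and let $\bar r\in\{0,\dots,d-1\}$ be the residue of $r$. A full period of values of $i$ or $j$ contributes equally to every residue of $i+j$. So, up to a term independent of $c$, the number $2E_r(c)$ equals
\begin{equation}\label{E}
\#\{1\le i,j\le\bar r\,|\,i+j\equiv c\}+\#\{1\le i\le r\,|\,2i\equiv c\}.
\end{equation}
In particular,
\begin{equation}\label{const}
E_r\text{ is constant if $d$ is odd and $r\equiv0$ or $-1\pmod d$.}
\end{equation}
Indeed, for $r\equiv0$ both terms of (\ref{E}) are constant. For $r\equiv-1$, the first is larger by one at $c\equiv0$, and the second is smaller by one.

\begin{proof}[Proof of Lemma \ref{val}]
If $d$ is odd then $d\mid n$, and both products are balanced by (\ref{const}). Let $d$ be even. We have
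\[
B_{n,2k}(q)=C_{n,k}(q)\prod_{i=1}^n\frac{1-q^{2k+2i-1}}{1-q^{2i-1}}.
\]
The numbers $2i-1$ cover each odd residue $2n/d$ times, so the last product is 1 at $\zeta$. Next, $\bar n$ is $0$ or $d/2$. By (\ref{E}), the difference $2E_n(c+1)-2E_n(1)$ is a sum of two terms. One is $2n/d$ if $c$ is odd, and $0$ otherwise. The other is the distance from $c$ to $d\Z$ if $d\nmid n$, and $0$ otherwise. Taking $c=-m$ gives the stated vanishing. In the remaining cases, $E_n$ is invariant under translation by $m$, so $B_{n,m}$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{fix}}

The proof has three steps. We first express the number in (a) as a determinant. We then recognize this determinant as a character of another classical group. The last step treats (b). By Lemma \ref{val}, it is enough to compare absolute values. By Galois conjugation, we may take $\zeta=e^{2\pi i/d}$.

\subsection{First Step}
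Put $y=z+z^{-1}$. For a smooth function $\psi(z)=\sum\psi_lz^l$ on the unit circle with $\psi_l=\psi_{-l}$, let
\[
D_k(\psi)=\det\big(\tfrac12\CT(y^{i+j}\psi)\big)_{0\le i,j<k},
\]
where $\CT$ is the constant term, and $D_0=1$. This is a Gram determinant, so the powers of $y$ may be replaced by any monic polynomials of the same degrees. The polynomials $(z^i-z^{-i})/(z-z^{-1})$ and $(z^{i-1/2}\pm z^{1/2-i})/(z^{1/2}\pm z^{-1/2})$ give
\begin{equation}\label{TH}
\begin{split}
D_k\big((4-y^2)\psi\big)&=\det(\psi_{i-j}-\psi_{i+j})_{1\le i,j\le k},\\
D_k\big((2\pm y)\psi\big)&=\det(\psi_{i-j}\pm\psi_{i+j-1})_{1\le i,j\le k}.
\end{split}
\end{equation}
Write $z_1^{\pm1},\dots,z_k^{\pm1}$ for the eigenvalues of an element of the compact group $\mathrm{Sp}(2k)$ or $\mathrm{SO}(2k+1)$, omitting the forced eigenvalue 1 in the second case. The Weyl integration formula reads (see \cite{BR})
\begin{equation}\label{weyl}
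\int_{\mathrm{Sp}(2k)}\prod_j\psi(z_j)=D_k\big((4-y^2)\psi\big),\qquad
\int_{\mathrm{SO}(2k+1)}\prod_j\psi(z_j)=D_k\big((2-y)\psi\big).
\end{equation}

\begin{Lemma}\label{det}
Let $\varphi(z)=z^{-n}(1+z^d)^{2n/d}$. The number of elements of $\CH^{2k}(Q_n)$ fixed by $K$ and $R^{2n/d}$ is $\big|D_k\big((2-y)\varphi\big)\big|$.
\end{Lemma}

\begin{proof}
By Lemma \ref{paths} and Theorem \ref{basisB}, this number is, up to sign, the trace of the rotation by $2n/d$ places on the invariants of $S^{\otimes2n}$. Averaging over the compact group $\mathrm{Spin}(2k+1)$ projects onto the invariants. The rotation permutes the factors in $2n/d$ cycles of length $d$. Its trace is therefore $\int\chi_S(g^d)^{2n/d}\,dg$. Since $\chi_S=\prod_j(z_j^{1/2}+z_j^{-1/2})$, the integrand is $\prod_j\varphi(z_j)$, and (\ref{weyl}) applies.
\end{proof}

\subsection{Second Step}
Let $sp_{k^r}$ and $so_{k^r}$ be the irreducible characters of $\mathrm{Sp}(2r)$ and $\mathrm{SO}(2r+1)$ with highest weight $(k,\dots,k)$. For $\psi=\prod_{i=1}^r(y+x_i+x_i^{-1})$, one has the classical identities
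\begin{equation}\label{JT}
sp_{k^r}(x_1,\dots,x_r)=D_k\big((4-y^2)\psi\big),\qquad
so_{k^r}(x_1,\dots,x_r)=D_k\big((2+y)\psi\big).
\end{equation}
In view of (\ref{TH}), these are the dual Jacobi--Trudi formulas for rectangular shapes; see also \cite{BG}. Weyl's $q$-dimension formula gives, up to powers of $q$,
\begin{equation}\label{qdim}
\begin{split}
sp_{k^{n-1}}(q,q^2,\dots,q^{n-1})&=C_{n,k}(q),\\
so_{k^n}(q,q^3,\dots,q^{2n-1})&=C_{n,k}(q^2)\prod_{i=1}^n\frac{1-q^{2k+2i-1}}{1-q^{2i-1}}.
\end{split}
\end{equation}

\begin{Lemma}\label{eval}
We have $\big|D_k\big((2-y)\varphi\big)\big|=|C_{n,k}(\zeta)|$.
\end{Lemma}

\begin{proof}
Case 1) The number $d$ is odd. Then $\zeta^n=1$, and $1+z^d$ is the product of $1+xz$ over the $d$-th roots of unity $x$. Each of these occurs $2n/d$ times among the $\zeta^i$ with $-n<i\le n$. Hence
\[
\varphi=(2+y)\prod_{i=1}^{n-1}(y+\zeta^i+\zeta^{-i}).
\]
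By (\ref{JT}), our determinant is $sp_{k^{n-1}}(\zeta,\dots,\zeta^{n-1})$, and we conclude by (\ref{qdim}). \qe

Case 2) The number $d$ is even. Let $\eta=e^{\pi i/d}$. Now $1+z^d$ is the product of $1+xz$ over the $d$ distinct odd powers $x$ of $\eta$. Hence
\begin{equation}\label{phi}
\varphi=\prod_{i=1}^{n}(y+\eta^{2i-1}+\eta^{1-2i}).
\end{equation}
The substitution $z\mapsto-z$ does not change $D_k$, and it multiplies $\varphi$ by $(-1)^n$. So we may replace $2-y$ by $2+y$. Then (\ref{JT}) and (\ref{qdim}) give
\begin{equation}\label{ratio}
\big|D_k\big((2-y)\varphi\big)\big|=|C_{n,k}(\zeta)|\cdot\prod_{i=1}^n\frac{|1-\eta^{2k+2i-1}|}{|1-\eta^{2i-1}|},
\end{equation}
where no factor of the last product vanishes.

\noindent Case 2.1) If $d\mid n$, then $2i-1$ covers the odd residues modulo $2d$ equally often. The last product in (\ref{ratio}) is 1. \qe

\noindent Case 2.2) If $d\mid 2k$, then $\eta^{2k}=\pm1$. By (\ref{phi}), we have $\prod_i|1\pm\eta^{2i-1}|^2=|\varphi(\pm1)|=2^{2n/d}$ for both signs. The product is again 1. \qe

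\noindent Case 2.3) Otherwise $C_{n,k}(\zeta)=0$ by Lemma \ref{val}, and both sides of (\ref{ratio}) vanish. \qe
\end{proof}

Lemmas \ref{det} and \ref{eval} prove part (a).

\subsection{Third Step}
Let $d$ be odd, and put $e=n/d$. By Lemma \ref{paths} and Theorem \ref{basisA}, the number of fixed points of $KR^e$ is the trace of $\kappa\rho^e$ on $A_m$. We compare $\kappa\rho^e$ with the automorphism
\[
\theta:\Delta_I\mapsto\zeta^{w(I)}\Delta_{I^*},\qquad I^*=\{2n+1-i\,|\,i\notin I\},\qquad w(I)=\sum_{i\in I,\ i>n}(i-n).
\]

\begin{Lemma}\label{conj}
The traces of $\kappa\rho^e$ and $\theta$ on $A_m$ have the same absolute value.
\end{Lemma}

\begin{proof}
An invertible matrix $G$ defines an automorphism $\perp_G$ of the Grassmannian, sending a subspace $X$ to $\{v\,|\,x^tGv=0\text{ for all }x\in X\}$. Congruent matrices give automorphisms that are conjugate under $\mathrm{GL}(2n)$. Moreover, two invertible complex matrices are congruent as soon as their {\em cosquares} $(G^t)^{-1}G$ are similar \cite{HS}.

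The map $\kappa$ induces $\perp_J$, where $J=\operatorname{diag}((-1)^i)$. The map $\rho$ is induced by a signed cyclic permutation matrix $Z$, with $Z^{2n}=(-1)^{n-1}$ and $JZJ=-Z$. So $\kappa\rho^e$ induces $\perp_G$ for an orthogonal matrix $G=JZ^{\pm e}$, whose cosquare is $G^2=(-1)^eZ^{\pm2e}$. The eigenvalues of $Z$ are the $2n$ roots of $x^{2n}=(-1)^{n-1}$. Hence those of $G^2$ are the roots of $x^d=-1$, each with multiplicity $2e$.

The map $\theta$ is composed of $\kappa$, the reversal of the coordinates, and the matrix $\operatorname{diag}(1,\dots,1,\zeta,\zeta^2,\dots,\zeta^n)$. It induces $\perp_{G'}$ for an antidiagonal matrix $G'$, whose cosquare is diagonal with entries $-\zeta^{\pm1},\dots,-\zeta^{\pm n}$. As $d$ is odd, these are again the roots of $x^d=-1$, each taken $2e$ times.

Both cosquares are diagonalizable, so they are similar. Thus $\kappa\rho^e$ and a conjugate of $\theta$ induce the same map of the Grassmannian. They differ on $A_m$ by $\lambda^m$, for some scalar $\lambda$. Both have finite order, which forces $|\lambda|=1$.
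\end{proof}

The trace of $\theta$ is easily found. The standard monomials $\Delta_{I_1}\cdots\Delta_{I_m}$, where $I_1\le\dots\le I_m$ componentwise, form a basis of $A_m$. The sets $I$ correspond to the order ideals of $Q_n$, and $I\mapsto I^*$ is transposition. So $\theta$ permutes the standard monomials up to scalars, and only those with all $I_\ell=I_\ell^*$ contribute to its trace. A set with $I=I^*$ corresponds to an order ideal of $V_n$ with $w(I)$ elements. The trace is therefore the generating function of $m$-term multichains of such ideals, counted by total size and evaluated at $\zeta$. By the Bender--Knuth formula (see \cite{Pr}), this generating function is $B_{n,m}(q)$.

This proves part (b), and with it Theorem \ref{fix}.\qed

\section{Applications}

Our first application is Theorem \ref{tri}. The $k$-triangulations index only the leading part of a basis, so we count the invariant ones through the pole of a graded trace. The second application collects the remaining infinite families in Hopkins' conjecture.

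\subsection{Multitriangulations}\label{s:tri}
Put $n=N-2k$, and call a set of edges {\em admissible} if no $k+1$ of them cross pairwise. We use three known facts.

\begin{enumerate}
\item[(i)] There are $C_{n,k}(1)$ $k$-triangulations, each with $k(2N-2k-1)$ edges (see \cite{Jo}).
\item[(ii)] A {\em star} consists of $2k+1$ vertices $v_0,\dots,v_{2k}$ in cyclic order, together with the edges $v_iv_{i+k}$, indices being taken modulo $2k+1$. A $k$-triangulation contains exactly $n$ stars. Sending two stars to their common bisector is a bijection from unordered pairs of stars to the edges not in the $k$-triangulation \cite{PS}. This construction commutes with rotations.
\item[(iii)] The ring of $\mathrm{Sp}(2k)$-invariant polynomials in $N$ vectors $x_1,\dots,x_N\in\C^{2k}$ is generated by the $p_{ij}=\langle x_i,x_j\rangle$ with $i<j$, and its relations are generated by the Pfaffians of size $2k+2$. The monomials in the $p_{ij}$ with admissible support form a basis of this ring \cite{JW}.
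\end{enumerate}
The multilinear part of this basis was used for cyclic sieving of matchings in \cite{RW}.

By (i), we may assume $d\ge2$. Put $e=N/d$. When $d$ divides $2k$ or $2k+1$, we also set
\[
a=\lceil 2k/d\rceil,\qquad b=\lfloor a/2\rfloor,\qquad M=\prod_{i,j=1}^{e-a}\frac{a+i+j-1}{i+j-1}.
\]
We will show that both numbers in Theorem \ref{tri} are equal to
\begin{equation}\label{answer}
\begin{cases}
0&\text{if $d$ divides neither $2k$ nor $2k+1$,}\\
M^{d/2}&\text{if $d$ is even and divides $2k$,}\\
M^{(d-1)/2}\,C_{e-2b,b}(1)&\text{if $d$ is odd and divides $2k$ or $2k+1$.}
\end{cases}
\end{equation}
Note that the first case is the one where $n\not\equiv0,1\pmod d$.

\begin{Lemma}\label{Cval}
The value $C_{n,k}(\zeta)$ is given by (\ref{answer}).
\end{Lemma}

\begin{proof}
Suppose $n\not\equiv0,1$, and let $r=n-1$, so that $1\le\bar r\le d-2$. Since $-2k\equiv\bar r+1$, we must show that $E_r(\bar r+1)>E_r(0)$. The first term of (\ref{E}) is $\bar r$ for $c=\bar r+1$, and $\max(0,2\bar r-d+1)<\bar r$ for $c=0$. In the second term, full periods contribute equally to both, because $\bar r+1$ is even when $d$ is. The range $1\le i\le\bar r$ contains a solution of $2i\equiv0$ only if $d$ is even. It then contains at most one, and it also contains $(\bar r+1)/2$. This proves the inequality.

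Now write $n=d\nu+\epsilon$ with $\epsilon\in\{0,1\}$, so that $2k=da-\epsilon$ and $\nu=e-a$. The product $C_{n,k}$ is balanced: trivially if $\epsilon=0$, and by (\ref{const}) if $\epsilon=1$. The sum $i+j$ takes the value $s$ exactly $\mu_n(s)=\lfloor\min(s,2n-s)/2\rfloor$ times. So (\ref{bal}) becomes
\[
C_{n,k}(\zeta)=\prod_{s=1}^{2\nu}(a+s)^{\mu_n(ds+\epsilon)}\,s^{-\mu_n(ds)}.
\]
Let $w_s=\min(s,2\nu-s)$, so that $M=\prod_s\big((a+s)/s\big)^{w_s}$. If $d$ is even, then $\epsilon=0$ and $\mu_n(ds)=dw_s/2$. If $d$ is odd, then $2b=a-\epsilon$, $\nu+\epsilon=e-2b$, and
\[
\mu_n(ds+\epsilon)=\tfrac{d-1}2w_s+\mu_{\nu+\epsilon}(s+\epsilon),\qquad
\mu_n(ds)=\tfrac{d-1}2w_s+\mu_{\nu+\epsilon}(s).
\]
In both cases we obtain (\ref{answer}).
\end{proof}

\begin{Lemma}\label{stars}
If a $k$-triangulation is invariant under $\Z/d$, then $n\equiv0$ or $1\pmod d$. If $d$ is even, it contains exactly $k$ diameters.
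\end{Lemma}

\begin{proof}
The half turn fixes no star, since a star has an odd number of vertices. Any other nontrivial rotation fixes no edge, and so by (ii) it fixes at most one star. Such a star is then fixed by the whole abelian group $\Z/d$. Thus the action on stars is free away from at most one star, which gives the first claim.

If $d$ is even, the half turn preserves exactly $n/2$ pairs of stars. By (ii), exactly $n/2$ of the $N/2$ diameters are missing, and $k$ are present.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Let $\Phi$ be the number of invariant $k$-triangulations. By Lemmas \ref{Cval} and \ref{stars}, it remains to show that $\Phi$ is given by (\ref{answer}) when $d$ divides $2k$ or $2k+1$.

The substitution $(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,-x_1)$ rotates the $p_{ij}$ without introducing signs. Let $H$ be the graded trace of its $e$-th power on the ring (iii). We give each $x_i$ weight $u$, and put $s=u^d$, with $0<s<1$. We compute $H$ in two ways.

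On the one hand, $H$ counts invariant monomials with admissible support. Orbits of edges have $d$ elements, except that for even $d$ the orbits of diameters have $d/2$. Thus
\[
H=\sum_{X}\Big(\frac{s^2}{1-s^2}\Big)^{\alpha(X)}\Big(\frac{s}{1-s}\Big)^{\beta(X)},
\]
where $X$ runs over the invariant admissible sets, and $\alpha$, $\beta$ count the long and the short orbits in $X$. If $d$ is odd, then $\beta=0$ and $\alpha=|X|/d$. If $d$ is even, then $\alpha+\beta=(|X|+\delta)/d$, where $\delta\le k$ is the number of diameters in $X$. By (i) and Lemma \ref{stars}, it follows that
\begin{equation}\label{pole}
\Phi=\begin{cases}
\lim_{s\to1}(1-s^2)^{k(2N-2k-1)/d}\,H&\text{if $d$ is odd,}\\
2^{-a}\lim_{s\to1}(1-s^2)^{k(2N-2k)/d}\,H&\text{if $d$ is even.}
\end{cases}
\end{equation}

On the other hand, the $e$-th power of our substitution is given by an $N\times N$ matrix whose eigenvalues are the roots of $x^d=-1$, each taken $e$ times. Let
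\[
\Psi(z)=\big((1+sz)(1+sz^{-1})\big)^{-e},\qquad \psi(z)=\Psi(z^d).
\]
By Molien's formula, (\ref{weyl}) and (\ref{TH}),
\[
H=\int_{\mathrm{Sp}(2k)}\prod_j\psi(z_j)=\det(\psi_{i-j}-\psi_{i+j})_{1\le i,j\le k}.
\]
The $(i,j)$ entry vanishes unless $i\equiv\pm j\pmod d$, so the matrix has one block for each pair of residues $\pm r$. Suppose $2r\not\equiv0$. The entry is an odd function of $i$ and of $j$, so we may replace the indices congruent to $-r$ by their negatives. The block is then indexed by the $a$ integers in $[-k,k]$ congruent to $r$, and its determinant is $\Theta=\det(\Psi_{i-j})_{1\le i,j\le a}$. The residues $0$ and $d/2$ give blocks of sizes $b$ and $a-b$, of the two kinds in (\ref{TH}). Altogether,
\begin{equation}\label{blocks}
H=\begin{cases}
\Theta^{(d-1)/2}\,D_b\big((4-y^2)\Psi\big)&\text{if $d$ is odd,}\\
\Theta^{d/2-1}\,D_b\big((4-y^2)\Psi\big)\,D_{a-b}\big((2-y)\Psi\big)&\text{if $d$ is even.}
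\end{cases}
\end{equation}

We have $\Theta=\int_{\mathrm U(a)}|\det(1+sg)|^{-2e}dg$. By Molien's formula, this is the Hilbert series, in the variable $s^2$, of the variety of $e\times e$ matrices of rank at most $a$. That variety has dimension $a(2e-a)$ and degree $M$ (see \cite[Section 14.4]{Fu}). Hence $\Theta\sim M(1-s^2)^{-a(2e-a)}$ as $s\to1$.

Case 1) The number $d$ is odd. The last factor in (\ref{blocks}) is the series $H$ for $b$-triangulations of the $e$-gon and the trivial rotation; it is 1 if $b=0$. By (i), it is asymptotic to $C_{e-2b,b}(1)\,(1-s^2)^{-b(2e-2b-1)}$. Whether $da=2k$ or $da=2k+1$, we have
\[
\tfrac{d-1}2\,a(2e-a)+b(2e-2b-1)=k(2N-2k-1)/d.
\]
So (\ref{pole}) gives $\Phi=M^{(d-1)/2}C_{e-2b,b}(1)$. \qe

Case 2) The number $d$ is even. Then $da=2k$ and $a<e$. The matrix defining $\Theta$ commutes with the reversal of indices. Splitting it into its symmetric and antisymmetric parts gives
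\[
\Theta=\begin{cases}
D_b\big((2+y)\Psi\big)\,D_b\big((2-y)\Psi\big)&\text{if }a=2b,\\
2\,D_{b+1}(\Psi)\,D_b\big((4-y^2)\Psi\big)&\text{if }a=2b+1.
\end{cases}
\]
Accordingly, $H/\Theta^{d/2}$ equals
\begin{equation}\label{quot}
\frac{D_b\big((2-y)(2+y)\Psi\big)}{D_b\big((2+y)\Psi\big)}\qquad\text{or}\qquad
\frac{D_{b+1}\big((2-y)\Psi\big)}{2\,D_{b+1}(\Psi)}.
\end{equation}
We compute these determinants using the monic polynomials $(2+y)^i$. The denominators are Hankel determinants in the moments $c_j=\frac12\CT\big((2+y)^j\Psi\big)$ with $j<a$. In the numerators, $c_j$ is replaced by $4c_j-c_{j+1}$. Substituting $z=-\exp(i(1-s)x)$ and using dominated convergence, we find
\[
c_j\sim\frac{(1-s)^{2j+1-2e}}{4\pi}\int_{-\infty}^{\infty}\frac{x^{2j}\,dx}{(1+x^2)^e},\qquad 0\le j\le a,
\]
where the integrals converge because $a<e$. In particular $c_{j+1}=o(c_j)$ for $j<a$. After rescaling rows and columns by powers of $1-s$, the matrix in the denominator tends to a positive definite Gram matrix. The matrix in the numerator tends to four times the same matrix. So (\ref{quot}) tends to $4^b$ or to $4^{b+1}/2$, which is $2^a$ in both cases. Since $\frac d2\,a(2e-a)=k(2N-2k)/d$, equation (\ref{pole}) gives $\Phi=M^{d/2}$. \qe
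\end{proof}

\subsection{The other infinite families}
The connected minuscule posets are the rectangles, the shifted staircases, the propellers, and two posets of types $E_6$ and $E_7$ \cite{Pr}.

\begin{Corollary}
Hopkins' conjecture holds, for all $m$, for every connected minuscule poset other than those of types $E_6$ and $E_7$, and for every root poset of type $A$, $B$ or $I_2$.
\end{Corollary}

\begin{proof}
By Theorem \ref{main} and \cite{Rh,JL2}, only the elementary cases of the propellers and of $I_2(h)$ remain. Each of these posets is a chain of $h-1$ elements, one of which has been replaced by two incomparable elements. The conjecture says that the number of fixed points of $\Row^j$ is the value at $q=e^{\pi ij/h}$ of
\[
\Omega_m(q)=\frac{1-q^{2m+h}}{1-q^h}\prod_{i=1}^{h-1}\frac{1-q^{2m+2i}}{1-q^{2i}}.
\]
Encode $\pi$ by the difference $\delta\in\Z$ of its values at the two incomparable elements, and by the $h$ gaps between successive ranks, including the gaps to $0$ and to $m$. The gaps are nonnegative and add up to $m-|\delta|$. Toggling a rank exchanges the two adjacent gaps, and for the doubled rank it also negates $\delta$. So $\Row$ rotates the gaps and negates $\delta$. The fixed points of $\Row^j$, for all $m$ together, thus have generating function
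\[
\frac{1+q^ht}{1-t}\prod_{i=1}^h\frac1{1-q^{2i}t}.
\]
By the $q$-binomial theorem, the coefficient of $t^m$ is $\Omega_m(q)$.
\end{proof}

\section{The exceptional posets}

Our treatment of the triangles rests on realizing their histories as symmetric solutions of the bounded octahedron recurrence. We know of no such realization for the three remaining posets, and we have not proved the following part of Hopkins' conjecture.

\begin{Conjecture}[Hopkins \cite{H2}]
Let $P$ be the minuscule poset of type $E_6$ or $E_7$, or the root poset of type $H_3$. Let $h=12$, $18$ or $10$ be the corresponding Coxeter number, and write $|\PP^m(P)|=\prod_i(m+s_i)/s_i$ with positive integers $s_i$. Then the number of fixed points of $\Row^j$ on $\PP^m(P)$ is the value of $\prod_i(1-q^{m+s_i})/(1-q^{s_i})$ at $q=e^{2\pi ij/h}$.
\end{Conjecture}

\end{document}
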